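\documentclass[11pt,a4paper]{amsart}

\usepackage[left=2.8cm,top=3cm,bottom=3cm,right=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\tod}{\overset{\mathrm{d}}{\longrightarrow}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
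\newcommand{\Lap}{\mathcal{L}}
\newcommand{\dLambda}{{\partial\Lambda}}
\newcommand{\intLambda}{{\Lambda\setminus\partial\Lambda}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ip}{\mathbf{I}_p}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\trans}{\intercal}

\begin{document}

\title[A short proof of the CLT for multi-type CMJ processes]{A short proof of the central limit theorem for supercritical multi-type Crump--Mode--Jagers processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the central limit theorem of Kolesko, Ko\l{}odziejska and Meiners for supercritical Crump--Mode--Jagers processes with finitely many types, under their second moment assumptions. The proof consists of two telescoping sums over the family tree, one for the process and one for its characteristic function. It needs no law of large numbers, no martingale central limit theorem and no matrix-valued characteristics. We also correct the formula for the limiting variance in two special situations.
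\end{abstract}

\maketitle

{\footnotesize\noindent\textbf{Keywords:} Central limit theorem, multi-type general branching process, random characteristic, Lindeberg's method, Markov renewal theorem, Nerman's martingale\\
\textbf{MSC2020 subject classifications:} primary 60J80; secondary 60F05, 60K15.}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper contains a new proof of the main result of Kolesko, Ko\l{}odziejska and Meiners \cite[Theorem 2.8]{KKM}, which describes the fluctuations of an irreducible, supercritical Crump--Mode--Jagers (CMJ) process with finitely many types.

\subsection{The multi-type Crump--Mode--Jagers model}

In a CMJ process, every individual bears children at the points of a point process whose law depends on its type. It also carries a random score $\varphi$, called a characteristic, which varies with its age. The object of study is the total score $\cZ_t^\varphi$ of the population at time $t$. Galton--Watson, Markov branching and Bellman--Harris processes are all of this form. Applications to P\'olya urns, the elephant random walk, search trees and cell kinetics are worked out in \cite[Section 3]{KKM}.

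\subsection{Laws of large numbers and central limit theorems}

To first order, $\cZ_t^\varphi$ is a constant multiple of $e^{\alpha t}W$, where $\alpha$ is the Malthusian parameter and $W$ is a martingale limit. This goes back to Nerman \cite{Nerman}; see \cite{IM} for several types.

Gaussian fluctuations were found for multi-type Markov branching processes by Athreya \cite{Athreya} and, in functional form, by Janson \cite{Janson04}. Without the Markov property, results for one type were obtained by Jagers and Nerman \cite{JN}, by Charmoy, Croydon and Hambly \cite{CCH}, and by Janson \cite{Janson18} in the lattice case. The general single-type theorem is due to Iksanov, Kolesko and Meiners \cite{IKM}. Their method was carried over to multi-type Galton--Watson processes by Kolesko and Sava-Huss \cite{KSH}, to characteristics depending on descendants by Berzunza Ojeda and Connor \cite{BC}, and to the present model in \cite{KKM}.

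The proof in \cite{KKM}, the only one for this model that we know of, has two parts. First, the terms subtracted from $\cZ_t^\varphi$ are written as CMJ processes with matrix-valued characteristics. Each of these is checked against the standing assumptions, and what remains is recentered. Second, the martingale central limit theorem is applied. The convergence of the conditional variances comes from Nerman's law of large numbers and, in the critical case, from a further law of large numbers with a polynomial correction.

\subsection{The present proof}

We replace each part by one telescoping sum.

The first sum shows that the mean $m$ of the process and the part $P$ of its expansion that grows faster than $e^{\alpha t/2}$ are turned into random variables by the \emph{same} linear map. Subtracting the two identities, we find that the fluctuation is a CMJ process with one explicit centered characteristic,
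\[
\chi=\varphi-\E[\varphi]+(\bxi-\bmu)*(m-P),
\]
where $\bxi$ is the reproduction process and $\bmu$ its intensity (Proposition~\ref{prop:rep}).

For the second sum, we reveal the individuals one at a time and replace the contribution of all unexplored subtrees by a Gaussian variable with the same conditional variance. This variance is a sum of a deterministic function over the boundary of the explored set. When the explored set is held fixed and $t\to\infty$, the renewal theorem turns it into a multiple of Nerman's martingale. So $W$ appears without any law of large numbers, and one argument covers both normalizations (Theorem~\ref{thm:centered}). Apart from textbook facts, the only result we quote is the Markov renewal theorem.

Several ingredients are borrowed. Summing a centered characteristic along an ordering of the tree, and recentering by $\bxi-\bmu$, are ideas of \cite{IKM}. The two halves of Lemma~\ref{lem:telescope} have counterparts in \cite[Lemmas 5.4 and 6.3]{KKM}. Replacing summands by Gaussian ones is Lindeberg's method \cite{Lindeberg}; see \cite{Bolthausen} for its use with martingales. Splitting off an initial part of the tree is a classical device in branching theory.

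\section{Setup and main results}\label{sec:setup}

\subsection{General notation}

Let $[p]=\{1,\dots,p\}$, let $\be_1,\dots,\be_p$ be the standard basis of $\C^p$, and let $\Ip$ be the identity matrix. For vectors and matrices, $\|\cdot\|$ is the largest modulus of an entry. Moduli, powers, minima, inequalities and the variance $\Var[X]=\E[|X-\E[X]|^2]$ are understood entrywise. For a matrix of measures $\boldsymbol\nu$ and a vector-valued function $f$, we put $\boldsymbol\nu*f(t)=\int\boldsymbol\nu(\dd x)f(t-x)$. The letter $C$ stands for finite constants that may change from line to line.

\subsection{Multi-type general branching process}

A \emph{life} is a pair $(\bxi,\varphi)$, where $\bxi=(\xi^{ij})_{i,j\in[p]}$ is a matrix of point processes on $[0,\infty)$ and $\varphi:\R\to\R^p$ is a random c\`adl\`ag function. The two may be dependent. Attach independent copies $(\bxi_u,\varphi_u)$ of the life to the words $u\in\cI=\bigcup_{k\ge0}\N^k$.

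The ancestor $\varnothing$ is born at time $S(\varnothing)=0$, and its type $\tau(\varnothing)\in[p]$ is independent of all lives. If $u$ is born at time $S(u)$ and has type $\tau(u)=i$, then it has children of type $j$ at the points of $\xi_u^{ij}$ shifted by $S(u)$. Its children are named $u1,u2,\dots$ in order of birth. Words that are never born have $S(u)=\infty$. We write $\P^i$ for the law given $\tau(\varnothing)=i$, and $\P$ for any mixture of these laws.

By a \emph{characteristic} we mean a jointly measurable $\C^p$-valued function $\psi$ of the life and of time; deterministic functions are included. Let $\psi_u$ be its copy belonging to $u$. We set
\[
\psi[u,t]=\be_{\tau(u)}^\trans\psi_u(t-S(u))\quad\text{if }S(u)<\infty,\qquad \psi[u,t]=0\quad\text{otherwise},
\]
and
\[
\cZ_t^\psi=\sum_{u\in\cI}\psi[u,t].
\]
The convergence of this series is treated in Section~\ref{sec:existence}. We call $\psi$ \emph{centered} if $\E[\psi(y)]=0$ for all $y$.

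\subsection{Assumptions}

The assumptions are those of \cite{KKM}. Let $\bmu=\E[\bxi]$ and $\Lap\bmu(z)=\int e^{-zx}\,\bmu(\dd x)$. We suppose that $\Lap\bmu(0)$ is irreducible. (It suffices that every type can have descendants of every type.)

The intensity $\bmu$ is \emph{$d$-lattice} if $d$ is the largest positive number for which there are shifts $\gamma_1,\dots,\gamma_p\in[0,d)$ such that each $\mu^{ij}$ is carried by $d\Z+\gamma_i-\gamma_j$. We suppose that $\bmu$ is either non-lattice, or $1$-lattice with zero shifts. Accordingly, $(\G,\ell)$ denotes $\R$ with Lebesgue measure or $\Z$ with counting measure. From now on, all functions of time are considered on $\G$, and $t\to\infty$ along $\G$. Statements about right-continuity are void if $\G=\Z$.

\begin{enumerate}[label=\textbf{(A\arabic*)},series=assumptions]
\item\label{A1} For some $\alpha>0$, the matrix $\Lap\bmu(\alpha)$ is finite and has Perron--Frobenius eigenvalue $1$, and the matrix $\int xe^{-\alpha x}\,\bmu(\dd x)$ is finite and non-zero.
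\item\label{A2} $\Lap\bmu(\vartheta)$ is finite for some $\vartheta\in(0,\alpha/2)$.
\end{enumerate}
Let $\bu^\trans$ and $\bv$ be the positive left and right eigenvectors of $\Lap\bmu(\alpha)$ with $\bu^\trans\bv=\sum_i\bv_i=1$, and put $\beta=\bu^\trans\int xe^{-\alpha x}\,\bmu(\dd x)\,\bv>0$. Let $\Lambda$ be the set of zeros $\lambda$ of $\det(\Ip-\Lap\bmu(z))$ with $\Re\lambda\ge\alpha/2$; in the lattice case we also require $\Im\lambda\in(-\pi,\pi]$. Let $\dLambda=\{\lambda\in\Lambda:\Re\lambda=\alpha/2\}$.
\begin{enumerate}[resume*=assumptions]
\item\label{A3} $\Lambda$ is finite.
\end{enumerate}
Write $\sum_{l=1}^{k_\lambda}(z-\lambda)^{-l}A_{\lambda,l}$, with $A_{\lambda,k_\lambda}\ne0$, for the principal part of $(\Ip-\Lap\bmu(z))^{-1}$ at $\lambda\in\Lambda$. Let $k^*=\max_{\lambda\in\dLambda}k_\lambda$, or $k^*=1/2$ if $\dLambda$ is empty.
\begin{enumerate}[resume*=assumptions]
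\item\label{A4} The variable $R=\sum_{i,j}\int(1+x)^{k^*-1/2}e^{-\alpha x/2}\,\xi^{ij}(\dd x)$ is square integrable.
\item\label{A5} Each $\varphi(y)$ is integrable, and $e^{-\alpha y}\E[\varphi](y)$ is directly Riemann integrable on $\R$.
\item\label{A6} Each $\varphi(y)$ is square integrable, and $e^{-\alpha y}\Var[\varphi](y)$ is directly Riemann integrable on $\R$.
\item\label{A7} Every real number has a neighborhood over which the family $(|\varphi(y)|^2)_y$ is uniformly integrable.
\end{enumerate}
These assumptions are in force throughout.

\subsection{Main results: preliminaries}

Let $m(t)=(\E^i[\cZ_t^\varphi])_{i\in[p]}$. For $\lambda\in\Lambda$ and $0\le k<k_\lambda$, we suppose that the integrals
\[
c_{\lambda,k}(t)=\int_\G\E[\varphi](y)\frac{(t-y)^k}{k!}e^{\lambda(t-y)}\,\ell(\dd y)
\]
exist. We define functions $P_\lambda$ and vectors $\bb_{\lambda,j}\in\C^p$ by
\[
P_\lambda(t)=\sum_{k=0}^{k_\lambda-1}A_{\lambda,k+1}c_{\lambda,k}(t)=e^{\lambda t}\sum_{j=0}^{k_\lambda-1}t^j\bb_{\lambda,j},
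\]
and we put, \emph{on all of $\G$},
\begin{equation}\label{eq:PQr}
P=\sum_{\lambda\in\intLambda}P_\lambda,\qquad Q=\sum_{\lambda\in\dLambda}P_\lambda,\qquad r=m-P-Q.
\end{equation}
These functions are real, because $\Lambda$ is invariant under conjugation (modulo $2\pi\imag$ in the lattice case). As in \cite{KKM}, the expansion of the mean is a hypothesis:
\begin{equation}\label{eq:mean}
r(t)=O\big(e^{\alpha t/2}/(1+t^2)\big)\quad\text{as }t\to\infty.
\end{equation}
Sufficient conditions for it are given in \cite{KMT1}.

For $s\ge0$, let $\cC_s=\{uj:S(u)\le s<S(uj)<\infty\}$ be the coming generation. For $\lambda\in\intLambda$ and $j\in[k_\lambda]$, let
\[
\Psi_{\lambda,j}(y)=e^{\lambda y}\sum_{l=j}^{k_\lambda}\frac{y^{l-j}}{(l-j)!}A_{\lambda,l}.
\]
Nerman's martingale and its complex analogues from \cite{KMT2} are
\[
W_s=\sum_{u\in\cC_s}\bv_{\tau(u)}e^{-\alpha S(u)},\qquad
W_s(\lambda,j)=\sum_{u\in\cC_s}\be_{\tau(u)}^\trans\Psi_{\lambda,j}(-S(u)).
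\]
We denote their limits as $s\to\infty$ by $W$ and $W(\lambda,j)$. That these limits exist in $L^2$ is proved anew in Section~\ref{sec:mtg}.

\subsection{Statement of the main result}

For $t\ge0$, let
\[
H_\Lambda(t)=\sum_{\lambda\in\intLambda}\sum_{k=0}^{k_\lambda-1}W(\lambda,k+1)c_{\lambda,k}(t),\qquad
H_\dLambda(t)=\be_{\tau(\varnothing)}^\trans Q(t).
\]
For $\lambda\in\dLambda$ and $0\le k<k_\lambda$, the random vector
\[
Y(\lambda,k)=\sum_{j=k}^{k_\lambda-1}\binom jk\int(-x)^{j-k}e^{-\lambda x}\,\bxi(\dd x)\,\bb_{\lambda,j}
\]
is square integrable by \ref{A4}. Set $Y(\lambda,k)=0$ for $k\ge k_\lambda$. Let $n$ be the largest $k$ such that $\Var[Y(\lambda,k)]\ne0$ for some $\lambda\in\dLambda$, and let $n=-1$ if there is no such $k$. If $n\ge0$, put $\rho_n^2=\sum_{\lambda\in\dLambda}\bu^\trans\Var[Y(\lambda,n)]$.

\begin{thm}\label{thm:main}
Suppose that \ref{A1}--\ref{A7} and \eqref{eq:mean} hold. Let $\cN$ be standard normal and independent of $W$.
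\begin{enumerate}[\normalfont(i),wide]
\item If $n=-1$, then, as $t\to\infty$,
\[
e^{-\alpha t/2}\big(\cZ_t^\varphi-H_\Lambda(t)-H_\dLambda(t)\big)\tod\sigma\Big(\frac W\beta\Big)^{1/2}\cN,
\]
where
\begin{equation}\label{eq:sigma}
\sigma^2=\int_\G e^{-\alpha y}\,\bu^\trans\Var[\varphi+\bxi*r](y)\,\ell(\dd y)<\infty.
\end{equation}
Furthermore, $\sigma=0$ if and only if $\cZ_t^\varphi=H_\Lambda(t)+H_\dLambda(t)+\be_{\tau(\varnothing)}^\trans r(t)$ a.s.\ for each $t\ge0$ in $\G$.
\item If $n\ge0$, then, as $t\to\infty$,
\[
\frac{e^{-\alpha t/2}}{\sqrt{t^{2n+1}}}\big(\cZ_t^\varphi-H_\Lambda(t)-H_\dLambda(t)\big)\tod\frac{\rho_n}{\sqrt{2n+1}}\Big(\frac W\beta\Big)^{1/2}\cN.
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:variance}
This is \cite[Theorem 2.8]{KKM} with one correction. There, \eqref{eq:sigma} is printed with
\[
f^\varphi=r\1_{[0,\infty)}-P\1_{(-\infty,0)}
\]
in place of $r$. The difference is $r-f^\varphi=(m-Q)\1_{(-\infty,0)}$. So the two formulae coincide if $\varphi$ vanishes on $(-\infty,0)$ and $Q=0$; the latter holds whenever $\dLambda$ is empty. Section~\ref{sec:examples} shows that the printed formula can be wrong if either condition fails. The slip is confined to the last rewriting of $\sigma^2$ in the proof in \cite{KKM}; the expression obtained there before that step agrees with \eqref{eq:sigma}.
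\end{rem}

\subsection{Further organization of the paper}

Section~\ref{sec:examples} contains the two examples just mentioned and is not used later. Section~\ref{sec:MRW} collects consequences of the renewal theorem. The first telescoping sum is carried out in Section~\ref{sec:mtg}, and the second in Section~\ref{sec:proofs}, where Theorem~\ref{thm:main} is proved.

\section{Two examples}\label{sec:examples}

Let $p=1$ and $\G=\Z$, let $N$ be uniform on $\{1,3\}$, and extend characteristics to $\R$ as step functions. Suppose that $f:\Z\to\R$ vanishes near $-\infty$ and that $\varphi=f-\bxi*f$. Then every individual other than the ancestor enters $\cZ_t^\varphi$ once with each sign, so $\cZ_t^\varphi=m(t)=f(t)$. In both examples below $\varphi$ is bounded with bounded support, and all assumptions of Theorem~\ref{thm:main}(i) hold.

\begin{example}[A two-sided characteristic]
Take $\bxi=N\delta_1$ and $f=\1_{\{-1\}}$, so that $\varphi=\1_{\{-1\}}-N\1_{\{0\}}$. Then $\Lambda=\{\log2\}$, $P=Q=0$ and $r=f$. The fluctuation $\cZ_t^\varphi-H_\Lambda(t)-H_\dLambda(t)$ vanishes for $t\ge0$, and \eqref{eq:sigma} gives $\sigma=0$. But $f^\varphi=0$, which would give $\sigma^2=\Var[N]=1$.
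\end{example}

\begin{example}[A critical root without randomness]
Take $\bxi=N\delta_1+(2N+4)\delta_2$. Then $1-\Lap\bmu(z)=(1-4e^{-z})(1+2e^{-z})$, so $\alpha=\log4$ and $\dLambda=\{\lambda\}$ with $\lambda=\log2+\imag\pi$. Since $\int e^{-\lambda x}\,\bxi(\dd x)=1$ a.s., we have $n=-1$. Take $f(t)=(-2)^t\1_{\{t\ge0\}}$, so that $\varphi=\1_{\{0\}}-(N+2)\1_{\{1\}}$. One finds $P=0$, $A_{\lambda,1}=1/3$ and $Q(t)=(-2)^t$. Again the fluctuation vanishes for $t\ge0$, and \eqref{eq:sigma} gives $\sigma=0$ because $\varphi+\bxi*r=f-Q$ is deterministic. But $f^\varphi=0$, which would give $\sigma^2=1/4$.
\end{example}

\section{The associated Markov random walk}\label{sec:MRW}

\subsection{Asymptotic behavior of means}

Let $\bV=\sum_{k\ge0}\bmu^{*k}$ and $\bU(\dd x)=e^{-\alpha x}\bV(\dd x)$. Taking expectations generation by generation gives, for deterministic $q\ge0$,
\begin{equation}\label{eq:manytoone}
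\E^i\Big[\sum_{u\in\cI}q[u,t]\Big]=\be_i^\trans\bV*q(t),\qquad \bV*q=q+\bmu*\bV*q.
\end{equation}
The measures $(\bv_j/\bv_i)e^{-\alpha x}\mu^{ij}(\dd x)$ form the kernel of a Markov random walk of the same lattice type as $\bmu$. Its driving chain on $[p]$ is irreducible with stationary law $(\bu_i\bv_i)_i$, its stationary drift is $\beta$, and its renewal measure has entries $(\bv_j/\bv_i)U^{ij}$. For this walk, the Markov renewal theorem \cite{Alsmeyer94,Alsmeyer97} (see also \cite[Section VII.4]{Asmussen}) reads as follows. With $\Gamma=\beta^{-1}\bv\bu^\trans$,
\begin{equation}\label{eq:renewal}
\sup_{x\in\R}\|\bU([x,x+1])\|<\infty\qquad\text{and}\qquad\lim_{t\to\infty}\bU*F(t)=\Gamma\int_\G F\,\dd\ell
\end{equation}
for every $F:\G\to\C^p$ that is directly Riemann integrable (summable, if $\G=\Z$).

For measurable $F:\G\to\C^p$, put
\[
\|F\|_\alpha=\sum_{k\in\Z}\ \sup_{y\in\G\cap[k,k+1)}e^{-\alpha y}\|F(y)\|.
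\]
By \ref{A5} and \ref{A6}, $\|\E[\varphi]\|_\alpha$ and $\|\Var[\varphi]\|_\alpha$ are finite.

\begin{lem}\label{lem:renewal}
\begin{enumerate}[\normalfont(i),wide]
\item For all $t\in\G$, we have $\|\bV*|F|(t)\|\le Ce^{\alpha t}\|F\1_{(-\infty,t]}\|_\alpha$.
\item If $F$ is right-continuous and $\|F\|_\alpha<\infty$, then $\bV*F$ is right-continuous, and $e^{-\alpha t}\bV*F(t)\to\Gamma\int_\G e^{-\alpha y}F(y)\,\ell(\dd y)$ as $t\to\infty$.
\item Let $d\ge0$ be an integer and $\omega\in\R$, with $|\omega|<2\pi$ if $\G=\Z$. Then, as $t\to\infty$,
\[
\frac1{t^{d+1}}\int_{[0,t]}(t-x)^de^{\imag\omega(t-x)}\,\bU(\dd x)\to\frac{\1_{\{\omega=0\}}}{d+1}\,\Gamma.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $e^{-\alpha t}\bV*F(t)=\bU*(e^{-\alpha\cdot}F)(t)$. Split the integral into unit intervals and use the bound in \eqref{eq:renewal}.

(ii) Right-continuity follows by dominated convergence, since (i) also applies to the majorant $y\mapsto\sup_{0\le h\le1}|F(y+h)|$. A right-continuous function has at most countably many discontinuities. Hence $e^{-\alpha\cdot}F$ is directly Riemann integrable, and \eqref{eq:renewal} gives the limit.

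(iii) By \eqref{eq:renewal} for the function $e^{\imag\omega y}\1_{(-1,0]}(y)$, we have $\int_{[j,j+1)}e^{-\imag\omega x}(\bU-\Gamma\ell)(\dd x)\to0$ as $j\to\infty$ in $\N$. Summation over $j$ yields
\[
G(s)\coloneqq\int_{[0,s]}e^{-\imag\omega x}\,\bU(\dd x)=\Gamma\int_{[0,s]}e^{-\imag\omega x}\,\ell(\dd x)+o(s)=\1_{\{\omega=0\}}\Gamma s+o(s).
\]
This settles $d=0$. For $d\ge1$, the integral in (iii) equals $e^{\imag\omega t}\,d\int_0^t(t-s)^{d-1}G(s)\,\dd s$ by Fubini's theorem, and $d\int_0^t(t-s)^{d-1}s\,\dd s=t^{d+1}/(d+1)$.
\end{proof}

\subsection{Existence of the CMJ process}\label{sec:existence}

Fix an enumeration $u_1=\varnothing,u_2,\dots$ of $\cI$ in which parents precede their children; for instance, order the words by the sum of their letters. Let $\cI_N=\{u_1,\dots,u_N\}$, and let $\F_k$ be generated by $\tau(\varnothing)$ and the lives of $u_1,\dots,u_k$. The type and birth time of $u_k$ are $\F_{k-1}$-measurable, whereas its life is independent of $\F_{k-1}$. Consequently,
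\begin{equation}\label{eq:cond}
\E\big[\psi[u_k,t]\bigm|\F_{k-1}\big]=(\E[\psi])[u_k,t]
\end{equation}
whenever $\psi\ge0$ or $\psi[u_k,t]$ is integrable.

If $\psi$ is centered and $\bV*\Var[\psi](t)$ is finite, then, by \eqref{eq:manytoone} and \eqref{eq:cond}, the $\psi[u_k,t]$ are martingale differences with summable variances. So $\cZ_t^\psi$ converges a.s.\ along the enumeration and unconditionally in $L^2$, and
\begin{equation}\label{eq:isometry}
\E^i\big[|\cZ_t^\psi|^2\big]=\E^i\Big[\sum_{u\in\cI}(\Var[\psi])[u,t]\Big]=\be_i^\trans\bV*\Var[\psi](t).
\end{equation}
By Lemma~\ref{lem:renewal}(i), this applies to $\varphi-\E[\varphi]$, while $\cZ_t^{\E[\varphi]}$ converges absolutely, a.s.\ and in $L^1$. Thus $\cZ_t^\varphi=\cZ_t^{\varphi-\E[\varphi]}+\cZ_t^{\E[\varphi]}$ is well defined, and $m=\bV*\E[\varphi]$.

\section{The mean and the Nerman-type martingales}\label{sec:mtg}

\subsection{A telescoping identity}

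Call a measurable function $f:\G\to\C^p$ \emph{tame} if there is a $\gamma>\alpha/2$ such that $\sup_{y\le t}e^{-\gamma y}\|f(y)\|<\infty$ for every $t$. Examples are $P$, the columns of $\Psi_{\lambda,j}$, and $\bV*q$ for $\|q\|_\alpha<\infty$, in particular $m$. Define the centered characteristic
\[
Df=\bxi*f-\bmu*f.
\]
If $f$ is tame and $t$ is fixed, then $\|\bxi*f(y)\|\le CRe^{\gamma y}$ for $y\le t$, and hence $\|\Var[Df](y)\|\le Ce^{2\gamma y}$. Since $2\gamma>\alpha$, Lemma~\ref{lem:renewal}(i) shows that $\cZ_t^{Df}$ exists in the sense of Section~\ref{sec:existence}.

Let $J\subset\cI$ be a finite set that contains $\varnothing$ and the parent of each of its other elements. Let $\partial J$ be the set of words outside $J$ whose parent lies in $J$. Since $(\bxi*f)[u,t]=\sum_{j\ge1}f[uj,t]$, we have, for tame $f$,
\begin{equation}\label{eq:telescope}
\sum_{u\in J}(\bxi*f-f)[u,t]=\sum_{u\in\partial J}f[u,t]-f[\varnothing,t].
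\end{equation}
Suppose that $q\ge0$ and that $f=\bV*q$ is tame. Taking expectations in \eqref{eq:telescope} with $J=\cI_N$ and using \eqref{eq:manytoone} and \eqref{eq:cond}, we get
\begin{equation}\label{eq:tail}
\E\Big[\sum_{u\in\partial\cI_N}(\bV*q)[u,t]\Big]=\sum_{k>N}\E\big[q[u_k,t]\big]\to0\quad\text{as }N\to\infty.
\end{equation}

\begin{lem}\label{lem:telescope}
Let $f$ be tame and $t\in\G$.
\begin{enumerate}[\normalfont(i),wide]
\item If $f=\bmu*f$, then, with both limits in $L^2$,
\[
f[\varnothing,t]+\cZ_t^{Df}=\lim_{N\to\infty}\sum_{u\in\partial\cI_N}f[u,t]=\lim_{s\to\infty}\sum_{u\in\cC_s}f[u,t].
\]
\item If $f=\bV*q$ with $\|q\|_\alpha<\infty$, then $f[\varnothing,t]+\cZ_t^{Df}=\cZ_t^q$ a.s.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Here $\bxi*f-f=Df$, so \eqref{eq:telescope} with $J=\cI_N$ gives the first limit. For the second, take $J=\{u:S(u)\le s\}$. This set is a.s.\ finite because $\bV([0,s])$ is finite, and the born elements of $\partial J$ form $\cC_s$. By \eqref{eq:isometry} for $\psi=\1_{(-\infty,t-s)}Df$, the squared $L^2$-distance between $\sum_{u\in J}(Df)[u,t]$ and $\cZ_t^{Df}$ is $\E[\sum_{S(u)>s}(\Var[Df])[u,t]]$. This tends to $0$ by dominated convergence.

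(ii) Here $\bxi*f-f=Df-q$. Let $N\to\infty$ in \eqref{eq:telescope} with $J=\cI_N$. The sum over $\partial\cI_N$ tends to $0$ in $L^1$ by \eqref{eq:tail} applied to $|q|$.
\end{proof}

\subsection{The fluctuation as a centered CMJ process}

The function $f(y)=e^{\alpha y}\bv$ is tame and satisfies $f=\bmu*f$. So Lemma~\ref{lem:telescope}(i) with $t=0$ shows that $W_s$ has an $L^2$-limit $W$, and that
\begin{equation}\label{eq:WN}
W^{(N)}\coloneqq\sum_{u\in\partial\cI_N}\bv_{\tau(u)}e^{-\alpha S(u)}\to W\quad\text{in }L^2\text{ as }N\to\infty.
\end{equation}
Next, for $\lambda\in\intLambda$, integration over a small circle around $\lambda$ gives
\[
\Psi_{\lambda,j}(y)=\frac1{2\pi\imag}\oint(z-\lambda)^{j-1}e^{zy}(\Ip-\Lap\bmu(z))^{-1}\,\dd z.
\]
Convolution with $\bmu$ multiplies the integrand from the left by $\Lap\bmu(z)$. This changes it only by the entire function $-(z-\lambda)^{j-1}e^{zy}\Ip$, so $\bmu*\Psi_{\lambda,j}=\Psi_{\lambda,j}$. Lemma~\ref{lem:telescope}(i), applied to each column with $t=0$, shows that $W_s(\lambda,j)$ has an $L^2$-limit $W(\lambda,j)$.

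\begin{prop}\label{prop:rep}
Let $\chi=\varphi-\E[\varphi]+D(m-P)$. Then, for every $t\ge0$ in $\G$,
\begin{equation}\label{eq:rep}
\cZ_t^\varphi-H_\Lambda(t)-H_\dLambda(t)=\be_{\tau(\varnothing)}^\trans r(t)+\cZ_t^\chi\quad\text{a.s.}
\end{equation}
\end{prop}

\begin{proof}
The binomial theorem gives $P_\lambda(t+y)=\sum_{k<k_\lambda}\Psi_{\lambda,k+1}(y)c_{\lambda,k}(t)$ for $\lambda\in\intLambda$. It follows that $\bmu*P=P$, and that
\[
\sum_{u\in\cC_s}P[u,t]=\sum_{\lambda\in\intLambda}\sum_{k<k_\lambda}W_s(\lambda,k+1)c_{\lambda,k}(t)\to H_\Lambda(t)\quad\text{in }L^2\text{ as }s\to\infty.
\]
The two parts of Lemma~\ref{lem:telescope} therefore read
\[
H_\Lambda(t)=P[\varnothing,t]+\cZ_t^{DP},\qquad\cZ_t^{\E[\varphi]}=m[\varnothing,t]+\cZ_t^{Dm}.
\]
Subtract the first identity from the second, add $\cZ_t^{\varphi-\E[\varphi]}$, and use $m-P=Q+r$.
\end{proof}

\section{Proof of the main result}\label{sec:proofs}

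\subsection{Centered characteristics}

The next theorem deduces the limit law from two conditions on deterministic functions.

\begin{thm}\label{thm:centered}
Let $\psi$ be a real, centered characteristic and $M=\bV*\Var[\psi]$. Let $d\ge0$ and $c\ge0$. For $t\ge1$, put $a_t=(t^de^{\alpha t})^{1/2}$ and $L_t(y)=\E[|\psi(y)/a_t|^2\wedge|\psi(y)/a_t|^3]$. Suppose that
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} $\|M(y)\|\le C(1\vee y)^de^{\alpha y}$ for all $y\in\G$, and $M(t)/a_t^2\to c\bv$ as $t\to\infty$;
\item\label{C2} $\bV*L_t(t)\to0$ as $t\to\infty$.
\end{enumerate}
Then $\cZ_t^\psi/a_t\tod(cW)^{1/2}\cN$ as $t\to\infty$.
\end{thm}

\begin{proof}
Fix $\theta\in\R$. Constants may depend on $\theta$, but not on $t$, $k$ or $N$. For $t\ge1$, put
\[
x_k=\frac\theta{a_t}\psi[u_k,t],\qquad
\nu_k=\frac{\theta^2}{2a_t^2}M[u_k,t],\qquad
b_k=\frac{\theta^2}{2a_t^2}(\bxi*M)[u_k,t],
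\]
and, with $\partial\cI_0=\{\varnothing\}$,
\[
B_N=\frac{\theta^2}{2a_t^2}\sum_{u\in\partial\cI_N}M[u,t],\qquad
\Phi_N=\exp\Big(\imag\sum_{k\le N}x_k-B_N\Big).
\]
For fixed $t$, \eqref{eq:tail} gives $B_N\to0$ in $L^1$. Since $|\Phi_N|\le1$, it follows that $\E[\Phi_N]\to\E[\exp(\imag\theta\cZ_t^\psi/a_t)]$ as $N\to\infty$.

\emph{Step 1: revealing one individual.} In passing from $\partial\cI_{k-1}$ to $\partial\cI_k$, the word $u_k$ is replaced by its children. Thus $B_k=(B_{k-1}-\nu_k)+b_k$, where $B_{k-1}-\nu_k$ is nonnegative and $\F_{k-1}$-measurable. So $\Phi_k-\Phi_{k-1}$ is the product of $e^{\imag x_k-b_k}-e^{-\nu_k}$ and an $\F_{k-1}$-measurable factor of modulus at most $1$. Writing $\E_k=\E[\,\cdot\mid\F_{k-1}]$, we obtain
\[
|\E[\Phi_k]-\E[\Phi_{k-1}]|\le\E[\Delta_k],\qquad\text{where }\Delta_k=\big|\E_k[e^{\imag x_k-b_k}]-e^{-\nu_k}\big|.
\]
For $x\in\R$ and $b\ge0$,
\[
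e^{\imag x-b}-\Big(1+\imag x-\frac{x^2}2-b\Big)
=\Big(e^{\imag x}-1-\imag x+\frac{x^2}2\Big)+e^{\imag x}(e^{-b}-1+b)-b(e^{\imag x}-1),
\]
and the right-hand side has modulus at most $(x^2\wedge|x|^3)+b^2+b|x|$. By \eqref{eq:cond} and the renewal equation $M=\Var[\psi]+\bmu*M$,
\[
\E_k[x_k]=0,\qquad\E_k[x_k^2/2+b_k]=\nu_k.
\]
The leading terms therefore cancel. As $|e^{-\nu_k}-1+\nu_k|\le\nu_k^2$, we are left with
\[
\Delta_k\le\E_k[x_k^2\wedge|x_k|^3]+\E_k[b_k^2]+\E_k[b_k|x_k|]+\nu_k^2.
\]
Condition \ref{C1} gives
\begin{equation}\label{eq:domination}
\|M(t-z)\|/a_t^2\le Ce^{-\alpha z}\qquad(z\ge0,\ t\ge1).
\end{equation}
Hence $\E_k[x_k^2]\le2\nu_k\le Ce^{-\alpha S(u_k)}$ and $\E_k[b_k^2]\le C\,\E[R^2]e^{-2\alpha S(u_k)}$. By the Cauchy--Schwarz inequality,
\[
\Delta_k\le\E_k[x_k^2\wedge|x_k|^3]+Ce^{-3\alpha S(u_k)/2}.
\]

\emph{Step 2: summing the errors.} By \eqref{eq:manytoone} and \eqref{eq:cond},
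\begin{equation}\label{eq:Lindeberg}
\sum_{k\ge1}\E[x_k^2\wedge|x_k|^3]\le C\|\bV*L_t(t)\|.
\end{equation}
Moreover, $\sum_{k\ge1}\E[e^{-3\alpha S(u_k)/2}]\le C\|\int e^{-\alpha x/2}\,\bU(\dd x)\|$, which is finite by \eqref{eq:renewal}. Summing Step 1 over $k>N$, we arrive at
\begin{equation}\label{eq:key}
\big|\E[\exp(\imag\theta\cZ_t^\psi/a_t)]-\E[\Phi_N]\big|\le C\|\bV*L_t(t)\|+\varepsilon_N,
\end{equation}
where $\varepsilon_N=C\sum_{k>N}\E[e^{-3\alpha S(u_k)/2}]$ does not depend on $t$ and tends to $0$ as $N\to\infty$.

\emph{Step 3: passing to the limit.} Fix $N$ and let $t\to\infty$. By \eqref{eq:Lindeberg} and \ref{C2}, each of $x_1,\dots,x_N$ tends to $0$ in probability. By \ref{C1}, $M[u,t]/a_t^2\to c\bv_{\tau(u)}e^{-\alpha S(u)}$ for every $u$ that is born. Since $W^{(N)}<\infty$ a.s., the bound \eqref{eq:domination} and dominated convergence give $B_N\to\theta^2cW^{(N)}/2$ a.s. So \eqref{eq:key} and \ref{C2} yield
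\[
\limsup_{t\to\infty}\big|\E[\exp(\imag\theta\cZ_t^\psi/a_t)]-\E[\exp(-\theta^2cW^{(N)}/2)]\big|\le\varepsilon_N.
\]
Now let $N\to\infty$ and use \eqref{eq:WN}. The characteristic function of $\cZ_t^\psi/a_t$ converges to $\E[\exp(-\theta^2cW/2)]$, which is that of $(cW)^{1/2}\cN$.
\end{proof}

\begin{rem}
The proof is unchanged if every $\Phi_k$ with $k\ge N_0$ is multiplied by the same bounded $\F_{N_0}$-measurable variable. As $N_0$ is arbitrary, the convergence is stable, both here and in Theorem~\ref{thm:main}. This recovers the stable convergence noted in \cite[Remark 2.11]{KKM}.
\end{rem}

\subsection{Separating the critical roots}

It remains to study the characteristic $\chi$ of Proposition~\ref{prop:rep}. We have $\|Q(y)\|\le C(1+|y|)^{k^*-1}e^{\alpha y/2}$ on $\G$, so $\bxi*Q$ converges absolutely by \ref{A4}. By the binomial theorem and the definition of $n$, almost surely,
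\begin{equation}\label{eq:DQ}
DQ(y)=\sum_{\lambda\in\dLambda}e^{\lambda y}\sum_{k=0}^ny^k\,\widetilde Y(\lambda,k)\quad\text{for all }y\in\G,
\end{equation}
where $\widetilde Y(\lambda,k)=Y(\lambda,k)-\E[Y(\lambda,k)]$. We split $\chi$ into two real, centered characteristics:
\[
\chi=\chi_0+\chi_1,\qquad\chi_1=\1_{[0,\infty)}DQ.
\]

\begin{lem}\label{lem:chi0}
The function $\Var[\chi_0]$ is right-continuous, and $\|\Var[\chi_0]\|_\alpha<\infty$. For each $k\in\Z$, the family $(\|\chi_0(y)\|^2)_{y\in\G\cap[k,k+1)}$ is uniformly integrable.
\end{lem}

\begin{proof}
We have
\[
\chi_0(y)=\varphi(y)-\E[\varphi](y)+\int(\bxi-\bmu)(\dd x)K(y,x),
\]
where $K(y,x)=(m-P)(y-x)-\1_{\{y\ge0\}}Q(y-x)$ for $x\ge0$. If $x\le y$, then $K(y,x)=r(y-x)$, and we use \eqref{eq:mean} together with the local boundedness of $r$. If $x>y$, we use the tameness of $m-P$ and the above bound on $Q$. In both cases we find, for $y\in[k,k+1)$,
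\[
\|K(y,x)\|\le Ce^{\alpha(y-x)/2}\kappa_k(x),\qquad
\kappa_k(x)=\frac1{1+(k-x)^2}+(1+x)^{k^*-1}\1_{\{0\le k\le x\}}.
\]
Put $R_k=\sum_{i,j}\int e^{-\alpha x/2}\kappa_k(x)\,\xi^{ij}(\dd x)$. Since $(\sum_k\kappa_k(x)^2)^{1/2}\le C(1+x)^{k^*-1/2}$, Minkowski's inequality gives $(\sum_kR_k^2)^{1/2}\le CR$. Hence $\sum_k\E[R_k^2]<\infty$ by \ref{A4}, and
\[
\|\chi_0(y)\|\le\|\varphi(y)-\E[\varphi](y)\|+Ce^{\alpha y/2}(R_k+\E[R_k])\qquad\text{for }y\in[k,k+1).
\]
With \ref{A6}, this bound gives $\|\Var[\chi_0]\|_\alpha<\infty$. With \ref{A7} and the compactness of $[k,k+1]$, it gives the uniform integrability.

Finally, $\E[\varphi]$ is right-continuous by \ref{A7}. By Lemma~\ref{lem:renewal}(ii), so is $m$, and hence so is $K(\cdot,x)$. Dominated convergence shows that $\chi_0$ has a.s.\ right-continuous paths, and uniform integrability transfers this to $\Var[\chi_0]$.
\end{proof}

\subsection{General characteristic: proof of Theorem~\ref{thm:main}}

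\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:rep} and \eqref{eq:mean}, it suffices to prove the two limit relations with $\cZ_t^\chi$ in place of $\cZ_t^\varphi-H_\Lambda(t)-H_\dLambda(t)$.

(i) If $n=-1$, then $DQ=0$ by \eqref{eq:DQ}. Hence $\chi=\chi_0=\varphi-\E[\varphi]+Dr$, and $\Var[\chi]=\Var[\varphi+\bxi*r]$. We apply Theorem~\ref{thm:centered} to $\psi=\chi$ with $d=0$. Lemmas~\ref{lem:chi0} and~\ref{lem:renewal}(i),(ii) give $\sigma^2<\infty$ and \ref{C1} with $c=\sigma^2/\beta$. By Lemma~\ref{lem:renewal}(i),
\[
\|\bV*L_t(t)\|\le C\,\big\|\E\big[\chi^2\,(1\wedge e^{-\alpha t/2}|\chi|)\big]\big\|_\alpha.
\]
Each term of the series defining the right-hand side tends to $0$ by uniform integrability, and it is dominated by the corresponding term of $\|\Var[\chi]\|_\alpha$. So \ref{C2} holds, and the limit relation follows.

If $\sigma=0$, then $\Var[\chi]$ vanishes on $\G$, because it is right-continuous and $\bu$ is positive. So $\cZ_t^\chi=0$ a.s.\ for every $t$. Conversely, $e^{-\alpha t}\E[(\cZ_t^\chi)^2]\to\E[\bv_{\tau(\varnothing)}]\sigma^2/\beta$ by \eqref{eq:isometry} and \ref{C1}. So $\sigma=0$ if $\cZ_t^\chi=0$ a.s.\ for every $t\ge0$. In view of \eqref{eq:rep}, this is the stated criterion.

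(ii) Let $n\ge0$ and $d=2n+1$. By \eqref{eq:isometry} and Lemmas~\ref{lem:chi0} and~\ref{lem:renewal}(i), we have $\E[(\cZ_t^{\chi_0})^2]=O(e^{\alpha t})=o(a_t^2)$. So it suffices to apply Theorem~\ref{thm:centered} to $\psi=\chi_1$. For $y\ge0$, \eqref{eq:DQ} gives
\[
e^{-\alpha y}\Var[\chi_1](y)=y^{2n}\sum_{\lambda,\lambda'\in\dLambda}e^{\imag\Im(\lambda-\lambda')y}\,\E\Big[\widetilde Y(\lambda,n)\overline{\widetilde Y(\lambda',n)}\Big]+O\big((1+y)^{2n-1}\big),
\]
with the product taken entrywise. Lemma~\ref{lem:renewal}(i) yields the bound in \ref{C1}, and shows that the error term contributes $o(a_t^2)$ to $M(t)$. By Lemma~\ref{lem:renewal}(iii), the terms with $\lambda\ne\lambda'$ also contribute $o(a_t^2)$, and
\[
\frac{M(t)}{a_t^2}\to\frac\Gamma{2n+1}\sum_{\lambda\in\dLambda}\Var[Y(\lambda,n)]=\frac{\rho_n^2}{(2n+1)\beta}\,\bv.
\]
Thus \ref{C1} holds with $c=\rho_n^2/((2n+1)\beta)$.

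For \ref{C2}, let $T=\sum_{\lambda\in\dLambda}\sum_{k\le n}\|\widetilde Y(\lambda,k)\|$, which is square integrable. For $0\le y\le t$ and $t\ge1$, \eqref{eq:DQ} gives $\|\chi_1(y)\|/a_t\le Te^{\alpha(y-t)/2}/\sqrt t$. Therefore
\[
\|\bV*L_t(t)\|\le C\,\frac{\|\bU([0,t])\|}t\,\E\big[T^2(1\wedge T/\sqrt t)\big]\to0
\]
by \eqref{eq:renewal} and dominated convergence. Theorem~\ref{thm:centered} now gives (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alsmeyer94}
G.~Alsmeyer, \emph{On the Markov renewal theorem}, Stochastic Process. Appl. \textbf{50} (1994), 37--56; corrected version, Universit\"at M\"unster, 1998.

\bibitem{Alsmeyer97}
G.~Alsmeyer, \emph{The Markov renewal theorem and related results}, Markov Process. Related Fields \textbf{3} (1997), 103--127.

\bibitem{Asmussen}
S.~Asmussen, \emph{Applied probability and queues}, 2nd ed., Springer, New York, 2003.

\bibitem{Athreya}
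K.~B. Athreya, \emph{Limit theorems for multitype continuous time Markov branching processes I, II}, Z. Wahrsch. Verw. Gebiete \textbf{12} (1969), 320--332, and \textbf{13} (1969), 204--214.

\bibitem{BC}
G.~Berzunza Ojeda and H.~Connor, \emph{Central limit theorem for supercritical Crump--Mode--Jagers processes counted with non-individual random characteristics}, arXiv:2511.19391 (2025).

\bibitem{Bolthausen}
E.~Bolthausen, \emph{Exact convergence rates in some martingale central limit theorems}, Ann. Probab. \textbf{10} (1982), 672--688.

\bibitem{CCH}
P.~H.~A. Charmoy, D.~A. Croydon and B.~M. Hambly, \emph{Central limit theorems for the spectra of classes of random fractals}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8967--9013.

\bibitem{IKM}
A.~Iksanov, K.~Kolesko and M.~Meiners, \emph{Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes}, Ann. Probab. \textbf{52} (2024), 1538--1606.

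\bibitem{IM}
A.~Iksanov and M.~Meiners, \emph{Rate of convergence in the law of large numbers for supercritical general multi-type branching processes}, Stochastic Process. Appl. \textbf{125} (2015), 708--738.

\bibitem{JN}
P.~Jagers and O.~Nerman, \emph{Limit theorems for sums determined by branching and other exponentially growing processes}, Stochastic Process. Appl. \textbf{17} (1984), 47--71.

\bibitem{Janson04}
S.~Janson, \emph{Functional limit theorems for multitype branching processes and generalized P\'olya urns}, Stochastic Process. Appl. \textbf{110} (2004), 177--245.

\bibitem{Janson18}
S.~Janson, \emph{Asymptotics of fluctuations in Crump--Mode--Jagers processes: the lattice case}, Adv. in Appl. Probab. \textbf{50}(A) (2018), 141--171.

\bibitem{KKM}
K.~Kolesko, A.~Ko\l{}odziejska and M.~Meiners, \emph{Asymptotic fluctuations in supercritical multi-type Crump--Mode--Jagers processes}, arXiv:2607.22414 (2026).

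\bibitem{KMT1}
K.~Kolesko, M.~Meiners and I.~Tomic, \emph{Asymptotic expansions of solutions to Markov renewal equations and their application to general branching processes}, arXiv:2503.05468 (2025).

\bibitem{KMT2}
K.~Kolesko, M.~Meiners and I.~Tomic, \emph{Convergence of complex martingales in supercritical multi-type general branching processes in $L^q$ for $1<q\le2$}, arXiv:2507.21887 (2025).

\bibitem{KSH}
K.~Kolesko and E.~Sava-Huss, \emph{Limit theorems for discrete multitype branching processes counted with a characteristic}, Stochastic Process. Appl. \textbf{162} (2023), 49--75.

\bibitem{Lindeberg}
J.~W. Lindeberg, \emph{Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung}, Math. Z. \textbf{15} (1922), 211--225.

\bibitem{Nerman}
O.~Nerman, \emph{On the convergence of supercritical general (C-M-J) branching processes}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981), 365--395.

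\end{thebibliography}

\end{document}
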